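\documentclass[11pt]{amsart}
\usepackage[a4paper, top=3.5cm, left=3cm, right=3cm, bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\GL}{{\rm GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\numberwithin{equation}{section}

\title[A short proof of the extended $T$-systems]{A short proof of the extended $T$-systems for some real regular representations}
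\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bittmann's extended $T$-systems for regular representations of $p$-adic $\GL_n$ whose permutation avoids $3412$ and $4231$, including the irreducibility of the two terms. It uses only the Zelevinsky classification, Jacquet modules and the Lewis Carroll identity. The main step is that removing a good segment from two multisegments does not change the decomposition of the induced representation. We obtain a relation for every maximal ladder of length at least two in the multisegment; Bittmann's two relations are special cases.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about smooth complex representations of $\GL_n$ over a non-archimedean local field. Through quantum affine Schur-Weyl duality \cite{CP96}, it is also about finite-dimensional $U_q(\widehat{\mathfrak{sl}}_k)$-modules. Zelevinsky \cite{Z80} attached an irreducible representation $Z(\m)$ to each multisegment $\m$. Their classes form a basis of a Grothendieck ring $\CR$, whose product is parabolic induction. Explicit decompositions of products in this basis are known only for special families.

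One such family is that of \emph{ladders} $\m=\Delta_1+\cdots+\Delta_N$. Extending work of Tadi\'c \cite{T95} and Chenevier-Renard \cite{CR08} on Speh representations, Lapid-M\'{\i}nguez \cite{LM14} wrote the class of a ladder as a determinant. The Lewis Carroll identity then gives a relation
\[
Z(\m-\Delta_N)\times Z(\m-\Delta_1)=Z(\m)\times Z(\m-\Delta_1-\Delta_N)+Z(\m')\times Z(\m''),
\]
whose two right hand terms are irreducible when non-zero \cite[Exemple 4.5]{BLM13}. These are the \emph{extended $T$-systems} of Mukhin-Young \cite{MY12}. Naoi \cite{N23} later proved them using $R$-matrices.

Bittmann \cite[Theorem 5.1 and Corollary 5.3]{B23} generalized these relations to regular multisegments whose permutation avoids $3412$ and $4231$. Her proof of the relation starts from the alternating sum formula of \cite{LM18}, which rests on Kazhdan-Lusztig theory. It turns this sum into a determinant supported on a skew Ferrers board by means of \cite{S07,CSB21}, and then identifies six minors and their signs. Irreducibility is proved separately, from the matching criterion of \cite{LM16} and the ladder case. We know of no other proof in this generality.

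The proof given here needs none of these results, and does not assume the ladder case. Its main step is Proposition~\ref{prop_remove}: if a segment $\Delta$ is good for $\m_1$ and $\m_2$, then the decomposition of $Z(\m_1)\times Z(\m_2)$ can be read from that of the product with $\Delta$ removed. This controls all composition factors, so the relation and the irreducibility statements reduce together to the case of a ladder. The same proposition gives short proofs of irreducibility in that case. The argument applies to any maximal ladder of length at least two inside $\m$ (Theorem~\ref{theo_main}), whereas \cite{B23} treats two particular ones.

Several ideas are borrowed. Induction on good segments comes from \cite{B23}, where it is used for irreducibility only, and Lemma~\ref{lem_exist} is a variant of \cite[Proposition 3.7]{B23}. Lemma~\ref{lem_lead} is a highest derivative argument in the manner of \cite{J07,M09,LM16}. The count in Lemma~\ref{lem_count} is close to Gurevich's bound on the width of a product of ladders \cite{G16}. The socle and cosocle argument of Section~\ref{sect_ladder} is standard \cite{BLM13,LM16}. The results of Section~\ref{sect_det} are known, and are reproved only to keep the paper self-contained. The new step is the combination of Lemmas~\ref{lem_lead} and~\ref{lem_count} into Proposition~\ref{prop_remove}.

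Section~\ref{sect_prelim} lists the facts that we assume. Section~\ref{sect_det} treats the determinant formula for ladders, and Section~\ref{sect_good} treats good segments. The main theorem is stated and proved in Section~\ref{sect_main}. Section~\ref{sect_QAA} comments on quantum affine algebras.

\section{Preliminaries}\label{sect_prelim}

\subsection{Segments and multisegments}

A \emph{segment} $[a;b]$ is given by integers $a\leq b$, its \emph{beginning} and its \emph{end}. A \emph{multisegment} is a finite formal sum of segments. In such a sum, an empty term $[a;a-1]$ is omitted. We partially order segments by
\[
[c;d]\leq[a;b]\quad\Longleftrightarrow\quad c\leq a\ \text{ and }\ d\leq b.
\]
We say that $[c;d]$ \emph{precedes} $[a;b]$, and that the two are \emph{linked}, if $c<a\leq d+1\leq b$. An \emph{elementary operation} replaces such a pair by $[c;b]+[a;d]$. Note that the new segments are $\leq[a;b]$.

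A multisegment is \emph{regular} if its beginnings are pairwise distinct and its ends are pairwise distinct. A \emph{ladder} is a totally ordered regular multisegment, possibly empty. Write a regular multisegment as $\m=\Delta_1+\cdots+\Delta_N$, with $\Delta_i=[a_i;b_i]$ and $b_1>\cdots>b_N$. Its permutation $\sigma$ is defined by $a_{\sigma(1)}<\cdots<a_{\sigma(N)}$. We call $\m$ \emph{pattern avoiding} if it is regular and $\sigma$ avoids $4231$ and $3412$.

For $p<q$, we have $\Delta_{\sigma(p)}<\Delta_{\sigma(q)}$ if $\sigma(p)>\sigma(q)$, and the two segments are incomparable otherwise. Avoiding $4231$ and $3412$ therefore means, respectively:
\begin{enumerate}[(P1)]
\item for $V\leq U$ in $\m$, the interval $\langle V,U\rangle=\{\Gamma\in\m\mid V\leq\Gamma\leq U\}$ is a ladder;
\item there are no $X,X',Y,Y'$ in $\m$ with $X,X'$ incomparable, $Y,Y'$ incomparable, and each of $X,X'$ smaller than each of $Y,Y'$.
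\end{enumerate}

\subsection{Representations}

Let $D$ be a finite-dimensional central division algebra over a non-archimedean local field. Fix a supercuspidal representation $\rho$ of $\GL_m(D)$, and let $\rho_c=\rho\nu_\rho^c$, $c\in\BZ$, be its cuspidal line. Let $\CR$ be the commutative Grothendieck ring of finite length representations supported on this line. In $\CR$ we often omit the sign $\times$, and $f\leq g$ means that $g-f$ is a sum of irreducible classes.

Let $Z([a;b])$ be the socle of $\rho_a\times\cdots\times\rho_b$. List the segments $\Delta_1,\ldots,\Delta_N$ of a multisegment $\m$ so that none precedes a later one, and put
\[
\zeta(\m)=Z(\Delta_1)\times\cdots\times Z(\Delta_N),\qquad \tilde\zeta(\m)=Z(\Delta_N)\times\cdots\times Z(\Delta_1).
\]
These do not depend on the list. The following facts are in \cite{Z80} when $D$ is a field. For general $D$, see \cite{T90} and the review of the classification in \cite{LM16}.
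\begin{enumerate}[(Z1)]
\item $\zeta(\m)$ has a unique irreducible subrepresentation $Z(\m)$. It has multiplicity one in $\zeta(\m)$ and is the unique irreducible quotient of $\tilde\zeta(\m)$. The map $\m\mapsto Z(\m)$ is a bijection onto the irreducible classes.
\item Every other composition factor of $\zeta(\m)$ is a $Z(\n)$ with $\n$ obtained from $\m$ by elementary operations.
\item $\zeta(\m)$ is irreducible if no two segments of $\m$ are linked. For two linked segments it has length two.
\item $Z(\m+\n)\leq Z(\m)Z(\n)$.
\item The contragredient of $Z(\m)$ is $Z(\m^\vee)$, on the line of $\rho^\vee$, where $[a;b]^\vee=[-b;-a]$.
\end{enumerate}

By (Z1) and (Z2), $\CR$ is the polynomial ring over $\BZ$ in the classes $z_\Delta=z_{a,b}$ of the $Z(\Delta)$, $\Delta=[a;b]$, and
\begin{equation}\label{eq_tri}
Z(\m)\in\zeta(\m)+\sum_\n\BZ\,\zeta(\n),
\end{equation}
where $\n\neq\m$ runs over the multisegments obtained from $\m$ by elementary operations. We set $z_{a,a-1}=1$ and $z_{a,b}=0$ for $b<a-1$. Likewise, $Z$ of a formal sum is $0$ if that sum has a term $[a;b]$ with $b<a-1$.

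If no segment of $\m$ precedes a segment of $\n$, then (Z1) and exactness of induction give
\begin{equation}\label{eq_sub}
\begin{gathered}
Z(\m+\n)\hookrightarrow Z(\m)\times Z(\n)\hookrightarrow\zeta(\m+\n),\\
\tilde\zeta(\m+\n)\twoheadrightarrow Z(\n)\times Z(\m)\twoheadrightarrow Z(\m+\n).
\end{gathered}
\end{equation}

\subsection{Jacquet modules}

For a representation $\pi$ of $\GL_{mn}(D)$, write the class of its Jacquet module of type $(m,mn-m)$ as $\sum_c\rho_c\otimes e_c\pi$. The operators $e_c$ preserve the order of $\CR$. By the geometric lemma \cite{BZ77} they are derivations, and
\begin{equation}\label{eq_e}
e_cz_{a,b}=\delta_{a,c}\,z_{a+1,b}\qquad\text{for all }a,b,c\in\BZ.
\end{equation}
For a sequence $u=(c_1,\ldots,c_t)$, put $e_u=e_{c_t}\cdots e_{c_1}$. A \emph{word} of $\pi$ is a sequence $u$ of length $n$ with $e_u\pi\neq0$. This means that $\rho_{c_1}\otimes\cdots\otimes\rho_{c_n}$ occurs in the Jacquet module of $\pi$.

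The only word of $z_{a,b}$ is $(a,a+1,\ldots,b)$. A word of a composition factor of $\pi$ is a word of $\pi$. The words of a product are the shuffles of words of the factors. Finally, let $\pi$ be a non-zero subrepresentation of a product $\pi_1\times\cdots\times\pi_s$ of irreducible representations. By Frobenius reciprocity, any concatenation of words of $\pi_1,\ldots,\pi_s$, in this order, is a word of $\pi$.

\section{Determinant formula}\label{sect_det}

The following is the formula of \cite[Theorem 1]{LM14}, for the Zelevinsky classification.

\begin{prop}\label{prop_det}
For integers $a_1>\cdots>a_r$ and $b_1>\cdots>b_r$, we have
\[
Z([a_1;b_1]+\cdots+[a_r;b_r])=\det(z_{a_i,b_j})_{1\leq i,j\leq r}.
\]
\end{prop}

\begin{proof}
Call the left hand side $\pi$. If $b_i<a_i-1$ for some $i$, the entries $(k,l)$ with $k\leq i\leq l$ vanish, and both sides are $0$. Assume that this is not the case. For $w\in\mathfrak S_r$, put $z^w=\prod_iz_{a_i,b_{w(i)}}$. By \eqref{eq_tri}, $\pi=\sum c_wz^w$, summed over the $w$ with $z^w\neq0$, and $c_{\rm id}=1$.

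Fix $j<r$ and let $E=e_{(a_{j+1},a_{j+1}+1,\ldots,a_j-1)}$. By \eqref{eq_e}, $E$ acts on each $z^w$ by replacing the first index $a_{j+1}$ with $a_j$. Hence $Ez^w=Ez^{ws_j}$, where $s_j=(j,j+1)$. If this monomial is non-zero, no third permutation gives it, because it determines all its pairs of indices: a first index $a$ that is not visible is paired with $a-1$. By (Z2)--(Z4),
\[
0\leq\pi\leq\bigl(z_{a_j,b_j}z_{a_{j+1},b_{j+1}}-z_{a_j,b_{j+1}}z_{a_{j+1},b_j}\bigr)\prod_{i\neq j,j+1}z_{a_i,b_i},
\]
since the bracket is $Z([a_j;b_j]+[a_{j+1};b_{j+1}])$. (If the two terms are not linked segments, then $z_{a_j,b_{j+1}}=0$.) As $E$ kills the right hand side, $E\pi=0$.

Now suppose that $z^w\neq0$ and $w(j)>w(j+1)$. Then $b_{w(j+1)}>b_{w(j)}\geq a_j-1$, so $Ez^w\neq0$. Therefore $z^{ws_j}\neq0$ and $c_w=-c_{ws_j}$. By induction on the length, $c_w$ is the sign of $w$.
\end{proof}

For $a\in\BZ$, let $\varepsilon_a(u)$ be the number of letters $a-1$ in $u$ minus the number of letters $a$. The next statement also follows from \cite{KL12}.

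\begin{cor}\label{cor_excess}
Let $\fl$ be a ladder and $u$ a prefix of a word of $Z(\fl)$. Then $\varepsilon_a(u)\leq1$, and $\varepsilon_a(u)\leq0$ if some segment of $\fl$ begins at $a$.
\end{cor}

\begin{proof}
The class $Z(\fl)$ is a minor of the matrix $(z_{c,d})$, whose set of rows $A$ is the set of beginnings of $\fl$. By \eqref{eq_e}, $e_c$ kills a minor unless $c$ is one of its rows and $c+1$ is not, and in that case it replaces row $c$ by row $c+1$. So $e_uZ(\fl)\neq0$ is a minor with some set of rows $A'$, and $\varepsilon_a(u)=\mathbf 1_{A'}(a)-\mathbf 1_A(a)$.
\end{proof}

\section{Good segments}\label{sect_good}

\subsection{Definition}

We use a combinatorial variant of the notion in \cite[Section 3]{B23}. The segment is not required to belong to the multisegment.

\begin{defi}\label{def_good}
A segment $\Delta$ is \emph{left good} for a multisegment $\m$ if
\begin{enumerate}[(i)]
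\item no segment of $\m$ is $>\Delta$;
\item the segments of $\m$ that are $\leq\Delta$ form a ladder whose largest segment, if any, does not precede $\Delta$.
\end{enumerate}
It is \emph{right good} for $\m$ if $\Delta^\vee$ is left good for $\m^\vee$.
\end{defi}

Thus a segment of a regular multisegment is left good exactly when it is maximal and the segments below it are totally ordered. For right good segments, reverse the order.

\subsection{Removing a good segment}

\begin{prop}\label{prop_remove}
Let $\Delta$ be left good for both $\m_1$ and $\m_2$, or right good for both. Let $p$ be its multiplicity in $\m_1+\m_2$, and let $\m_i^-$ be $\m_i$ with $\Delta$ removed if it occurs. Then
\[
Z(\m_1^-)Z(\m_2^-)=\sum_\n c_\n Z(\n)\quad\Longrightarrow\quad Z(\m_1)Z(\m_2)=\sum_\n c_\n Z(\n+p\Delta).
\]
\end{prop}

By (Z5) we may assume that $\Delta=[a;b]$ is left good. Let $\CS$ be the set of segments that are not $>\Delta$. A segment $[c;d]\in\CS$ is either $\leq\Delta$, or \emph{inner} ($a<c$ and $d<b$), or \emph{outer} ($c<a$ and $b<d$). Both $\CS$ and $\CS\setminus\{\Delta\}$ are closed under passing to smaller segments, and hence under elementary operations. In particular, if $Z(\n)\leq Z(\m_1)Z(\m_2)$, then all segments of $\n$ lie in $\CS$.

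\begin{lem}\label{lem_lead}
Let $\n$ be a multisegment with segments in $\CS\setminus\{\Delta\}$, and let $q\geq0$. As a polynomial in $z_\Delta$, the class $Z(\n+q\Delta)$ has degree $q$ and leading coefficient $Z(\n)$.
\end{lem}

\begin{proof}
Apply $\partial=e_{(a,a+1,\ldots,b)}$ to a monomial in the $z_\Gamma$, $\Gamma\in\CS$. In each non-zero term of the Leibniz expansion, every factor receives a prefix of its word. The factor $z_{c,d}$ that receives $b$ has $a\leq c$ and $b\leq d$. So it is $z_\Delta$, and it receives all the letters. Thus $\partial$ is the partial derivative with respect to $z_\Delta$ on $\BZ[z_\Gamma\mid\Gamma\in\CS]$.

By \eqref{eq_tri}, $Z(\n+q\Delta)$ and $Z(\n)$ lie in this ring, and $Z(\n)$ does not involve $z_\Delta$. By (Z4), $Z(\n+q\Delta)\leq z_\Delta^qZ(\n)$. Since $\partial$ preserves the order,
\[
0\leq\partial^qZ(\n+q\Delta)\leq q!\,Z(\n).
\]
So the middle term is a multiple of $Z(\n)$. It equals $q!\,Z(\n)$, because $\zeta(\n+q\Delta)$ has coefficient $1$ in $Z(\n+q\Delta)$.
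\end{proof}

\begin{lem}\label{lem_count}
If $Z(\n)\leq Z(\m_1)Z(\m_2)$, then $\Delta$ occurs at least $p$ times in $\n$.
\end{lem}

\begin{proof}
No segment of $\CS$ begins at $b+1$, so the elementary operations leading from $\m_1+\m_2$ to $\n$ preserve the number of segments ending at $b$. Apart from $\Delta$, such segments have the form $[c;b]$ with $c<a$. Let $h$ be the number of these in $\n$, and $h_0$ their number in $\m_1+\m_2$. We must show that $h\leq h_0$.

Write $\n=\n_++\n_0+\n_-$ according to whether the end is $>b$, $=b$ or $<b$. By \eqref{eq_sub} and (Z3),
\[
Z(\n)\hookrightarrow Z(\n_+)\times Z(\n_0)\times Z(\n_-),\qquad Z(\n_0)=\zeta(\n_0).
\]
Hence $Z(\n)$ has a word $uv$ of the following shape. The prefix $u$ is a word of $Z(\n_+)$, followed by one string $(c,\ldots,a-1)$ for each of the $h$ segments $[c;b]$. The rest $v$ has no letter $>b$. The segments of $\n_+$ are outer, so each contains both $a-1$ and $a$. Therefore $\varepsilon_a(u)=h$.

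Let $\fl_i$ be the ladder of segments $\leq\Delta$ in $\m_i$. By (Z4),
\[
Z(\n)\leq Z(\fl_1)\,Z(\fl_2)\prod_\Gamma z_\Gamma,
\]
where $\Gamma$ runs over the inner and outer segments of $\m_1+\m_2$. So $uv$ is a shuffle of words of these factors, and each factor contributes a prefix of its word to $u$. We bound the contributions to $\varepsilon_a(u)$.
\begin{itemize}
\item An inner segment contains neither $a-1$ nor $a$, and contributes $0$.
\item The word of an outer segment ends with a letter $>b$, so it lies entirely in $u$. It contributes $0$.
\item Suppose that $\fl_i$ is not empty. Its largest segment does not precede $\Delta$. So this segment ends before $a-1$, or begins at $a$, or is one of the $h_0$ segments $[c;b]$. In the first case $\fl_i$ has no letter $a-1$, and contributes $0$. In the other two cases it contributes at most $0$ and at most $1$ respectively, by Corollary~\ref{cor_excess}.
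\end{itemize}
Thus $h=\varepsilon_a(u)\leq h_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_remove}]
By Lemma~\ref{lem_lead}, $Z(\m_1)Z(\m_2)$ has degree $p$ in $z_\Delta$ and leading coefficient $Z(\m_1^-)Z(\m_2^-)$. By Lemma~\ref{lem_count}, it is a sum of classes $Z(\n+q\Delta)$ with $q\geq p$ and $\n$ as in Lemma~\ref{lem_lead}. Their leading coefficients $Z(\n)$ cannot cancel, so $q=p$ in every term. Now compare the coefficients of $z_\Delta^p$.
\end{proof}

\subsection{Existence results}

In this subsection, $\m=\Delta_1+\cdots+\Delta_N$ is pattern avoiding and $\fl$ is a \emph{maximal ladder} in $\m$, that is, a maximal totally ordered subset. We write $\m=\fk+\fl$.

\begin{lem}\label{lem_exist}
If $\fk\neq0$, then some segment of $\fk$ is left or right good for $\m$.
\end{lem}

\begin{proof}
Let $S=\Delta_{\sigma(1)}$ have the smallest beginning and $T=\Delta_1$ the largest end. Then $S$ is minimal, $T$ is maximal, and $S\leq T$. We claim that the ladder $\langle S,T\rangle$ contains all segments $\leq T$ or all segments $\geq S$. If not, there are $X<T$ incomparable with $S$, and $Y>S$ incomparable with $T$. Then $X$ ends before $S$ does and $Y$ begins after $T$ does, so $X<Y$. The pairs $X,S$ and $Y,T$ contradict (P2).

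So one of $S,T$ is good, and $\langle S,T\rangle$ is the only maximal ladder containing it. This proves the lemma unless $\fl=\langle\Delta_{\sigma(1)},\Delta_1\rangle$. Exchanging the roles of beginnings and ends, the same argument proves it unless $\fl=\langle\Delta_N,\Delta_{\sigma(N)}\rangle$. If both equalities hold, then $\Delta_{\sigma(1)}=\Delta_N$ is the least segment of $\m$ and $\Delta_1=\Delta_{\sigma(N)}$ is the greatest, so $\fk=0$.
\end{proof}

\begin{prop}\label{prop_extend}
Let $\fl_1,\fl_2$ be ladders all of whose segments have the form $[a_i;b_j]$ with $\Delta_i,\Delta_j\in\fl$. Then
\[
Z(\fl_1)Z(\fl_2)=\sum_\n c_\n Z(\n)\quad\Longrightarrow\quad Z(\fk+\fl_1)Z(\fk+\fl_2)=\sum_\n c_\n Z(2\fk+\n).
\]
\end{prop}

\begin{proof}
We use induction on the number of segments of $\fk$, the case $\fk=0$ being trivial. Take $\Delta\in\fk$ as in Lemma~\ref{lem_exist}; by (Z5) we may assume that it is left good. The multisegment $\m-\Delta$ is pattern avoiding and has $\fl$ as a maximal ladder. By Proposition~\ref{prop_remove}, it suffices to show that $\Delta$ is left good for the regular multisegments $\fk+\fl_t$, $t=1,2$.

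Let $V$ and $U$ be the smallest and largest segments of $\fl$. Since $\fl$ is maximal, $V$ is minimal in $\m$, and $\fl=\langle V,U\rangle$ by (P1). Let $\Gamma=[a_i;b_j]\in\fl_t$, so that $V\leq\Gamma\leq U$. As $\Delta$ is maximal in $\m$ and differs from $U$, we cannot have $\Delta\leq\Gamma$. This gives (i) of Definition~\ref{def_good}.

For (ii), suppose that $\Gamma\leq\Delta$, and let $\Delta_s\in\fk$ satisfy $\Delta_s\leq\Delta$. It is enough to show that $\Gamma<\Delta_s$. Every segment of $\m$ below $\Delta$ is comparable with $\Delta_s$. This applies to $V$, so $V<\Delta_s$. Since $\Delta_s\notin\fl$, it follows that $\Delta_s\not\leq U$, and there are two cases.
\begin{itemize}
\item If $\Delta_s$ ends after $U$ does, then $b_i,b_j<b_s$. So $\Delta_i\leq\Delta$, and $\Delta_i$ is comparable with $\Delta_s$. Hence $a_i<a_s$.
\item If $\Delta_s$ begins after $U$ does, then $a_i,a_j<a_s$. So $\Delta_j\leq\Delta$, and $\Delta_j$ is comparable with $\Delta_s$. Hence $b_j<b_s$.
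\end{itemize}
In both cases $\Gamma<\Delta_s$.
\end{proof}

\section{Extended \texorpdfstring{$T$}{T}-system formula}\label{sect_main}

\begin{theo}\label{theo_main}
Let $\m=\Delta_1+\cdots+\Delta_N$ be a regular multisegment, with $\Delta_i=[a_i;b_i]$ and $b_1>\cdots>b_N$, whose permutation $\sigma$ avoids $4231$ and $3412$. Let $I=\{i_1<\cdots<i_r\}$, $r\geq2$, index a maximal ladder in $\m$, and put
\[
\m'=\sum_{j\notin I}\Delta_j+\sum_{k=1}^{r-1}[a_{i_k};b_{i_{k+1}}],\qquad
\m''=\sum_{j\notin I}\Delta_j+\sum_{k=1}^{r-1}[a_{i_{k+1}};b_{i_k}].
\]
Then, in $\CR$,
\begin{equation}\label{eq_main}
Z(\m-\Delta_{i_r})\times Z(\m-\Delta_{i_1})=Z(\m)\times Z(\m-\Delta_{i_1}-\Delta_{i_r})+Z(\m')\times Z(\m'').
\end{equation}
The first product on the right is irreducible. So is the second, unless $b_{i_{k+1}}<a_{i_k}-1$ for some $k$, in which case $Z(\m')=0$ by convention.
\end{theo}

The two cases below are Theorem 5.1 and Corollary 5.3 of \cite{B23}.

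\begin{cor}\label{cor_main}
The conclusions of Theorem~\ref{theo_main} hold in the following cases:
\begin{enumerate}[(1)]
\item $\sigma(N)\neq N$ and $I=\{i\mid a_N\leq a_i,\ b_i\leq b_{\sigma(N)}\}$, so that $i_1=\sigma(N)$ and $i_r=N$;
\item $\sigma(1)\neq1$ and $I=\{i\mid a_i\leq a_1,\ b_{\sigma(1)}\leq b_i\}$, so that $i_1=1$ and $i_r=\sigma(1)$.
\end{enumerate}
\end{cor}

\begin{proof}
These sets index $\langle\Delta_N,\Delta_{\sigma(N)}\rangle$ and $\langle\Delta_{\sigma(1)},\Delta_1\rangle$. Each is an interval from a minimal segment to a different maximal segment, hence a maximal ladder by (P1).
\end{proof}

\begin{rem}
In \cite{B23}, case (2) is deduced from case (1) by the involution $\m\mapsto\m^\vee$. However, this involution exchanges the segments with smallest end and largest beginning, so it maps case (1) to itself. The proof given here covers both cases directly.
\end{rem}

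\begin{ex}
The multisegment $\m=[1;6]+[3;5]+[0;4]+[2;3]$ has three maximal ladders. Two of them give the relations in \cite[Example 5.4]{B23}. The third is $[3;5]+[0;4]$. With $\fk=[1;6]+[2;3]$, it gives
\[
Z(\fk+[3;5])\times Z(\fk+[0;4])=Z(\m)\times Z(\fk)+Z(\fk+[3;4])\times Z(\fk+[0;5]).
\]
\end{ex}

\subsection{Ladder case}\label{sect_ladder}

We first prove Theorem~\ref{theo_main} when $\m$ is a ladder, so that $r=N$. Put
\[
\m^\circ=\Delta_2+\cdots+\Delta_{N-1},\qquad\Delta'_k=[a_k;b_{k+1}],\qquad\Delta''_k=[a_{k+1};b_k].
\]

\subsubsection*{The relation}
Let $M=(z_{a_i,b_j})_{1\leq i,j\leq N}$, and let $M_A^B$ be $M$ without the rows in $A$ and the columns in $B$. The Lewis Carroll identity states that
\[
\det M_N^N\,\det M_1^1=\det M\,\det M_{1,N}^{1,N}+\det M_N^1\,\det M_1^N.
\]
By Proposition~\ref{prop_det}, this is \eqref{eq_main}, term by term.

\subsubsection*{Irreducibility of $Z(\m')\times Z(\m'')$}
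Assume that $Z(\m')\neq0$. We remove $\Delta''_1,\Delta'_1,\Delta''_2,\Delta'_2,\ldots$ in this order, skipping empty terms, until nothing is left. By Proposition~\ref{prop_remove}, it suffices that each segment be left good for the two ladders that remain when its turn comes. It is the largest segment of its own ladder, so only the other ladder needs checking.
\begin{itemize}
\item For $\Delta''_k$, the other ladder is $\sum_{j\geq k}\Delta'_j$. The term $\Delta'_k$ is inner or empty, and the later terms are $\leq\Delta''_k$. The first of them, $\Delta'_{k+1}$, has the same beginning $a_{k+1}$ as $\Delta''_k$. If it is empty, then the subsequent ones end before $b_{k+2}=a_{k+1}-1$, so they do not precede $\Delta''_k$.
\item For $\Delta'_k$, the other ladder is $\sum_{j>k}\Delta''_j$. Its segments are $\leq\Delta'_k$, and the largest has the same end $b_{k+1}$ as $\Delta'_k$.
\end{itemize}

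\subsubsection*{Irreducibility of $Z(\m)\times Z(\m^\circ)$}
The product $Z(\m-\Delta_1)\times Z(\m^\circ)$ is irreducible by Proposition~\ref{prop_remove}: removing the left good segments $\Delta_2,\ldots,\Delta_{N-1}$ in turn leaves $Z(\Delta_N)$. By (Z4), it equals $Z(\m-\Delta_1+\m^\circ)$. Symmetrically, $Z(\m-\Delta_N)\times Z(\m^\circ)=Z(\m-\Delta_N+\m^\circ)$. Hence \eqref{eq_sub} gives
\begin{gather*}
Z(\m)\times Z(\m^\circ)\hookrightarrow Z(\Delta_1)\times Z(\m-\Delta_1+\m^\circ)\hookrightarrow\zeta(\m+\m^\circ),\\
\tilde\zeta(\m+\m^\circ)\twoheadrightarrow Z(\Delta_N)\times Z(\m-\Delta_N+\m^\circ)\twoheadrightarrow Z(\m)\times Z(\m^\circ).
\end{gather*}
By (Z1), $Z(\m+\m^\circ)$ is both the socle and the cosocle of $Z(\m)\times Z(\m^\circ)$, and it has multiplicity one. So this product is irreducible.

\subsection{Proof of Theorem~\ref{theo_main}}

Write $\m=\fk+\fl$ with $\fl=\sum_{i\in I}\Delta_i$, and put $\fl^\circ=\fl-\Delta_{i_1}-\Delta_{i_r}$. Write also $\m'=\fk+\fl'$ and $\m''=\fk+\fl''$. The ladder case and (Z4) give
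\begin{align*}
Z(\fl)Z(\fl^\circ)&=Z(\fl+\fl^\circ),\\
Z(\fl')Z(\fl'')&=Z(\fl'+\fl''),\\
Z(\fl-\Delta_{i_r})Z(\fl-\Delta_{i_1})&=Z(\fl+\fl^\circ)+Z(\fl'+\fl'').
\end{align*}
By Proposition~\ref{prop_extend}, these equalities remain true when $\fk$ is added to each multisegment on the left and $2\fk$ to each multisegment on the right. (If $Z(\fl')=0$, all terms containing $\fl'$ are zero before and after.) The first two resulting equalities are the irreducibility statements, and the third is then \eqref{eq_main}.\qed

\begin{rem}
The non-zero factors in \eqref{eq_main} are all \emph{real}, that is, their squares are irreducible. Indeed, the square of a ladder is irreducible by repeated removal of its largest segment, and Proposition~\ref{prop_extend} applies with $\fl_1=\fl_2$.
\end{rem}

\section{Relation to quantum affine algebra representations}\label{sect_QAA}

Let $q$ not be a root of unity, and let $k$ be large. Quantum affine Schur-Weyl duality \cite{CP96} turns parabolic induction into the tensor product of $U_q(\widehat{\mathfrak{sl}}_k)$-modules. In the conventions of \cite[Section 6]{B23}, $Z(\m)$ corresponds to the simple module with highest loop-weight $\prod_iY_{b_i-a_i+1,\,-a_i-b_i}$. Theorem~\ref{theo_main} thus gives one three-term relation between such modules for each maximal ladder of length at least two. When $\m$ is itself a ladder, it is the type $A$ extended $T$-system of \cite{MY12}.

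\begin{thebibliography}{BLM13}

\bibitem[BLM13]{BLM13} I.~Badulescu, E.~Lapid and A.~M\'{\i}nguez, \emph{Une condition suffisante pour l'irr\'eductibilit\'e d'une induite parabolique de $\GL(m,D)$}, Ann. Inst. Fourier \textbf{63} (2013), 2239--2266.

\bibitem[BZ77]{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[Bit23]{B23} L.~Bittmann, \emph{On a determinant formula for some real regular representations}, arXiv:2301.00784.

\bibitem[CP96]{CP96} V.~Chari and A.~Pressley, \emph{Quantum affine algebras and affine Hecke algebras}, Pacific J. Math. \textbf{174} (1996), 295--326.

\bibitem[CR08]{CR08} G.~Chenevier and D.~Renard, \emph{Characters of Speh representations and Lewis Caroll identity}, Represent. Theory \textbf{12} (2008), 447--452.

\bibitem[CSB21]{CSB21} S.~Chepuri and M.~Sherman-Bennett, \emph{$1324$- and $2143$-avoiding Kazhdan-Lusztig immanants and $k$-positivity}, Canad. J. Math. (2021).

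\bibitem[Gur16]{G16} M.~Gurevich, \emph{A filtration on rings of representations of non-Archimedean $GL_n$}, arXiv:1604.07333.

\bibitem[Jan07]{J07} C.~Jantzen, \emph{Jacquet modules of $p$-adic general linear groups}, Represent. Theory \textbf{11} (2007), 45--83.

\bibitem[KL12]{KL12} A.~Kret and E.~Lapid, \emph{Jacquet modules of ladder representations}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 937--940.

\bibitem[LM14]{LM14} E.~Lapid and A.~M\'{\i}nguez, \emph{On a determinantal formula of Tadi\'c}, Amer. J. Math. \textbf{136} (2014), 111--142.

\bibitem[LM16]{LM16} E.~Lapid and A.~M\'{\i}nguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. \textbf{22} (2016), 2347--2400; arXiv:1411.6310.

\bibitem[LM18]{LM18} E.~Lapid and A.~M\'{\i}nguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018), 113--190.

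\bibitem[M\'in09]{M09} A.~M\'{\i}nguez, \emph{Sur l'irr\'eductibilit\'e d'une induite parabolique}, J. Reine Angew. Math. \textbf{629} (2009), 107--131.

\bibitem[MY12]{MY12} E.~Mukhin and C.~A.~S. Young, \emph{Extended $T$-systems}, Selecta Math. \textbf{18} (2012), 591--631.

\bibitem[Nao23]{N23} K.~Naoi, \emph{Strong duality data of type $A$ and extended $T$-systems}, arXiv:2305.15681.

\bibitem[Sj\"o07]{S07} J.~Sj\"ostrand, \emph{Bruhat intervals as rooks on skew Ferrers boards}, J. Combin. Theory Ser. A \textbf{114} (2007), 1182--1198.

\bibitem[Tad90]{T90} M.~Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. \textbf{405} (1990), 48--77.

\bibitem[Tad95]{T95} M.~Tadi\'c, \emph{On characters of irreducible unitary representations of general linear groups}, Abh. Math. Sem. Univ. Hamburg \textbf{65} (1995), 341--363.

\bibitem[Zel80]{Z80} A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

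\end{thebibliography}

\end{document}
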